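# A short proof of the limit theorem for the functional autoregressive predictor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mas (2007) stated a central limit theorem for the principal component predictor in the Hilbert-valued AR(1) model. We give a short proof. One scalar inequality replaces the contour-integral perturbation theory, and conditioning on the last innovation reduces the rest to the scalar martingale central limit theorem. The statement as printed needs two corrections, as we show by counterexamples. Under the eigenvalue inequality used in the original proof, we obtain the Gaussian limit in every case in which it is true. The admissible number of components increases from $o(n^{1/4}/\log n)$ to $o(n^{1/2}/\log^{3/2}n)$.

## 1. Introduction

### 1.1 Setting

Let $H$ be a real, separable, infinite-dimensional Hilbert space, and write $(u\otimes v)x=\langle u,x\rangle v$. Let $(X_t)$ be the stationary solution of
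$$X_t=\rho X_{t-1}+\varepsilon_t,\qquad t\in\mathbb Z,$$
where the $\varepsilon_t$ are i.i.d. and centred. Let $\Gamma$ and $\Gamma_\varepsilon$ be the covariance operators of $X_0$ and $\varepsilon_0$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\Gamma$, with orthonormal eigenvectors $e_j$. The *scores* are $\xi_{tj}=\lambda_j^{-1/2}\langle X_t,e_j\rangle$. The assumptions of Mas [M] are as follows.

- **(A0)** $\ker\Gamma=\{0\}$, $\mathbb E\|\varepsilon_0\|^2<\infty$ and $\|\rho\|<1$.
- **(A1)** $\rho=\Gamma^{1/2}B$ for a bounded operator $B$.
- **(A2)** $\sup_j\mathbb E\xi_{0j}^4<\infty$.
- **(A3)** $j\mapsto\lambda_j$ is convex.

Throughout, $k=k_n\to\infty$. Put
$$\Gamma_n=\frac1n\sum_{t=1}^nX_t\otimes X_t,\qquad \Delta_n=\frac1{n-1}\sum_{t=1}^{n-1}X_t\otimes X_{t+1}.$$
Let $(\hat\lambda_j,\hat e_j)$ be the eigenpairs of $\Gamma_n$ in decreasing order, with ties broken by a measurable rule depending only on $\Gamma_n$. With the convention $0^{-1}=0$, define
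$$\Gamma^\dagger=\sum_{j\le k}\lambda_j^{-1}e_j\otimes e_j,\qquad \Gamma_n^\dagger=\sum_{j\le k}\hat\lambda_j^{-1}\hat e_j\otimes\hat e_j,\qquad \hat\Pi=\Gamma_n\Gamma_n^\dagger .$$
The estimator is $\hat\rho_n=\Delta_n\Gamma_n^\dagger$, and the normalised prediction error is
$$T_n=\sqrt{n/k}\,\big(\hat\rho_nX_{n+1}-\rho\hat\Pi X_{n+1}\big).$$
Let $G\sim N(0,\Gamma_\varepsilon)$ be independent of the process. Since $\Gamma_\varepsilon\neq0$, we have $\mathbb P(G=0)=0$.

The main theorem of [M], Theorem 3.2, asserts that $T_n\Rightarrow G$ under (A0)–(A3) when $k=o(n^{1/4}/\log n)$. Its proof uses (A3) through two eigenvalue lemmas taken from [CMS]. These lemmas [M, Lemmas 5.2 and 5.3] claim, in particular, that
$$r_j:=\lambda_j^{-1}\sum_{l\ge j}\lambda_l$$
is at most $j+1$ for large $j$, and that
$$\sum_{l\ne j}\frac{\lambda_l}{|\lambda_l-\lambda_j|}=O(j\log j).\tag{L}$$

**As printed, the theorem is false, for two independent reasons** (Section 4).

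1. The scores are only uncorrelated, and the limit can be a non-Gaussian scale mixture.
2. Convexity does not imply (L). Under convexity alone, no sequence $k_n$ works for all spectra, even when the scores are independent.

We therefore prove a corrected statement.

### 1.2 Results

Define
$$\tau=\frac{\lambda_k+\lambda_{k+1}}2,\qquad R_k=\sum_{j\ge1}\frac{\lambda_j}{|\lambda_j-\tau|}\in[k,\infty],\qquad V_k=\Big(\frac1k\sum_{j\le k}\xi_{0j}^2\Big)^{1/2}.$$
Let $d(Y,Z)=\sup_\phi|\mathbb E\phi(Y)-\mathbb E\phi(Z)|$, where $\phi$ ranges over the 1-Lipschitz functions $H\to[-1,1]$. This distance metrises weak convergence [D, Theorem 11.3.3].

**Theorem 1.** *Assume (A0)–(A2) and*
$$R_k^3=o(nk).\tag{R}$$
*Then $d(T_n,V_kG)\to0$. Consequently, $T_n\Rightarrow G$ if and only if $V_{k_n}\to1$ in probability.*

If the scores $(\xi_{0j})_j$ are independent, for example if the innovations are Gaussian, then $\mathbb E(V_k^2-1)^2=O(1/k)$. The limit is then $G$.

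**Corollary 2 (Mas's theorem).** *Assume (A0)–(A2). Condition (R), and hence the conclusion of Theorem 1, holds in each of the following cases:*

*(a) (L) holds and $k^2\log^3k=o(n)$;*

*(b) (A3) holds, $r_j=O(j^{5/3})$ and $k=o(n^{1/4}/\log n)$.*

Thus, whenever the hypotheses of [M] hold together with the conclusion of *either* of its two eigenvalue lemmas, we prove its conclusion if it is true and give the correct asymptotic law if it is not.

The spectra listed in [M] are $j^{-1-\alpha}$, $e^{-\alpha j}$ and the summable sequences $j^{-\alpha}\log^{-1-\beta}j$. All have $r_j=O(j\log j)$ and fall under (b). Some condition linking $k_n$ to the spectrum is unavoidable, although we do not claim that (R) is the weakest one.

Section 5 deduces the other theorem of [M], that $\hat\rho_n-\rho$ has no nondegenerate limit in operator norm.

### 1.3 Previous work and what is new

The only earlier argument I know for the autoregressive theorem is that of [M]. It uses ten lemmas and two propositions. It integrates resolvents over $k$ circles, localises each of the first $k$ empirical eigenvalues, and replaces random contours by fixed ones. It then needs a truncation argument and a splitting of the leading term into three arrays.

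For i.i.d. functional regression, analogous theorems are stated by Cardot, Mas and Sarda [CMS] for $k^{5/2}\log^2k=o(\sqrt n)$, and by Crambes and Mas [CM] for $(k\log k)^2=o(n)$. The latter assume independent scores with Bernstein-type moments. For i.i.d. scalar responses, Yeon, Dai and Nordman [YDN] refine the theorem of [CMS] using a scale that depends on the new regressor. Our $V_k$ is the counterpart of that scale. The recent work of Mas and Roche [MR] on the autoregressive model concerns minimax risk and a ridge estimator.

Several ingredients below are known.

- The moment bounds of Lemma 3 are essentially [M, Lemma 5.1]. We give a shorter proof.
- Weighting $\Gamma_n-\Gamma$ by square roots of a resolvent comes from [CMS, M].
- Up to a factor 2, $R_k$ is the relative rank of Jirak and Wahl [JW], who also separate eigenvalues by the min–max principle.
- Expanding the eigenvectors of one operator in the eigenbasis of another is the classical device behind Davis–Kahan inequalities.

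The simplification comes from two steps. Lemma 4 bounds each column of $\Gamma_n^\dagger-\Gamma^\dagger$ directly, using the single real threshold $\tau$. It needs no contour, perturbation series or bound on spectral projectors. In the leading term, (A1) then lets us replace $X_{n+1}$ by $\varepsilon_{n+1}$, which is independent of the sample. To my knowledge, the necessary and sufficient condition in this model, the wider range of $k$, and Proposition 7 are also new.

Besides the min–max principle and basic facts on weak convergence, we use only the following result, the Lyapunov case of [HH, Corollary 3.1].

**Martingale CLT.** *Let $(\zeta_{nt})_t$ be finite rows of real martingale differences for a common filtration. Suppose the sum of the conditional variances in row $n$ tends in probability to a constant $\sigma^2$, and $\sum_t\mathbb E\zeta_{nt}^4\to0$. Then $\sum_t\zeta_{nt}\Rightarrow N(0,\sigma^2)$.*

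## 2. Proof of Theorem 1

Constants $C$ depend only on the law of the process. Write $R=R_k$. Since $R\ge k$, condition (R) gives $k^2\le R^2=o(n)$. We take $n$ large enough that $R<\infty$, so that $\lambda_k>\tau>\lambda_{k+1}$.

By (A2) and $\|X_0\|^2=\sum_j\lambda_j\xi_{0j}^2$, both $X_0$ and $\varepsilon_0$ have finite fourth moments. Also $\Gamma_\varepsilon\le\Gamma$, because $\Gamma=\rho\Gamma\rho^*+\Gamma_\varepsilon$. Put
$$E_n=\Gamma_n-\Gamma,\qquad Q=\Gamma_n^\dagger-\Gamma^\dagger,\qquad U_n=\Delta_n-\rho\Gamma_n .$$
Since $\hat\rho_n-\rho\hat\Pi=U_n\Gamma_n^\dagger$, we have the exact decomposition
$$T_n=\sqrt{n/k}\,\big(U_nQX_{n+1}+U_n\Gamma^\dagger\rho X_n+U_n\Gamma^\dagger\varepsilon_{n+1}\big).\tag{1}$$

Up to a boundary term, $U_n$ is an average of martingale differences:
$$U_n=S_n+\frac1n\,\rho\,(\Gamma_{n-1}-X_n\otimes X_n),\qquad S_n=\frac1{n-1}\sum_{t=1}^{n-1}X_t\otimes\varepsilon_{t+1}.$$
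Hence, for deterministic $v\in H$,
$$\operatorname{Cov}(S_nv)=\frac{\langle\Gamma v,v\rangle}{n-1}\,\Gamma_\varepsilon,\qquad \|(U_n-S_n)v\|_{L^2}\le\frac Cn\,\|\langle X_0,v\rangle\|_{L^4}.\tag{2}$$

### 2.1 Three lemmas

**Lemma 3 (moments).** *For all $i,j$,*
$$\mathbb E\|U_ne_j\|^2\le C\lambda_j/n,\qquad \mathbb E\langle E_ne_i,e_j\rangle^2\le C\lambda_i\lambda_j/n .$$

*Proof.* The first bound follows from (2) and (A2).

For the second, $\langle E_ne_i,e_j\rangle/\sqrt{\lambda_i\lambda_j}$ is the centred sample mean of the stationary sequence $\xi_{ti}\xi_{tj}$. It suffices to show that the autocovariances of this sequence are absolutely summable, uniformly in $i,j$. Its variance is bounded by (A2).

For $h\ge1$, write $\xi_{hj}=a_j+b_j$ with $b_j=\langle B\rho^{h-1}X_0,e_j\rangle$. By (A1), the $a_j$ are functions of $X_h-\rho^hX_0$, so they are independent of $X_0$. Moreover $\|b_j\|_{L^4}\le C\|\rho\|^{h-1}$ and $\|a_j\|_{L^4}\le C$. Since $\xi_{hi}\xi_{hj}=a_ia_j+b_i\xi_{hj}+a_ib_j$, Hölder's inequality gives
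$$|\operatorname{Cov}(\xi_{0i}\xi_{0j},\xi_{hi}\xi_{hj})|=|\operatorname{Cov}(\xi_{0i}\xi_{0j},\,b_i\xi_{hj}+a_ib_j)|\le C\|\rho\|^{h-1}.\qquad\square$$

Let $D=|\Gamma-\tau|$, that is, $De_j=|\lambda_j-\tau|e_j$. This operator has a bounded inverse. Summing the bounds of Lemma 3 gives
$$\mathbb E\|D^{-1/2}E_ne_j\|^2\le \frac{C\lambda_jR}{n},\qquad \mathbb E\|D^{-1/2}E_nD^{-1/2}\|_{\rm HS}^2\le \frac{CR^2}{n}\to0,\tag{3}$$
where $\|\cdot\|_{\rm HS}$ is the Hilbert–Schmidt norm. So the event
$$\Omega_n=\{-D/2\le E_n\le D/2\}$$
has probability tending to one.

**Lemma 4 (perturbation).** *On $\Omega_n$ we have $\hat\lambda_k>\tau>\hat\lambda_{k+1}$ and, for every $j\ge1$,*
$$\|(\Gamma+\tau)^{1/2}Qe_j\|\le\frac{4}{|\lambda_j-\tau|}\,\|D^{-1/2}E_ne_j\|.$$

*Proof.* As a quadratic form, $\Gamma_n-\tau$ is at least $D/2$ on $\operatorname{span}(e_1,\dots,e_k)$ and at most $-D/2$ on the orthogonal complement. The min–max principle gives the first claim. Hence $\Gamma_n^\dagger=f(\Gamma_n)$ and $\Gamma^\dagger=f(\Gamma)$ for the same function $f(x)=x^{-1}\mathbf 1_{\{x>\tau\}}$.

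For all $x,y\ge0$,
$$(x+\tau)\,|y-\tau|\,|f(x)-f(y)|\le2|x-y|.\tag{4}$$
There are three cases.

- If neither $x$ nor $y$ exceeds $\tau$, the left side is zero.
- If both do, the left side equals $\frac{x+\tau}x\cdot\frac{y-\tau}y\cdot|x-y|$.
- If exactly one does, then $|y-\tau|\le|x-y|$ and $(x+\tau)|f(x)-f(y)|=(x+\tau)/\max(x,y)\le2$.

Put $A=\Gamma_n+\tau$. We have $Qe_j=(f(\Gamma_n)-f(\lambda_j))e_j$ and $E_ne_j=(\Gamma_n-\lambda_j)e_j$. Expand $e_j$ in an eigenbasis of $\Gamma_n$ and apply (4) to each coordinate, with $x=\hat\lambda_i$ and $y=\lambda_j$. This gives
$$\|A^{1/2}Qe_j\|\le\frac2{|\lambda_j-\tau|}\,\|A^{-1/2}E_ne_j\|.$$
Finally, $D\le\Gamma+\tau$ and $A\ge\Gamma+\tau-D/2$. Therefore $D\le\Gamma+\tau\le2A$, and so $A^{-1}\le2D^{-1}$. Replacing $A$ by $\Gamma+\tau$ on the left and by $D$ on the right costs a factor $\sqrt2$ each time. $\square$

**Lemma 5 (deterministic directions).** *Let $\mathcal S_k=\{v\in\operatorname{span}(e_1,\dots,e_k):\langle\Gamma v,v\rangle=1\}$. Then*
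$$\beta_n:=\sup_{v\in\mathcal S_k}d(\sqrt n\,U_nv,\,G)\to0.$$

*Proof.* It suffices to show $\sqrt n\,U_nv\Rightarrow G$ for every deterministic sequence $v=v_n\in\mathcal S_k$. Write $v=\sum_{j\le k}w_j\lambda_j^{-1/2}e_j$. Then $\sum w_j^2=1$, so $\sum|w_j|\le\sqrt k$. The triangle inequality, (A2) and Lemma 3 give
$$\|\langle X_0,v\rangle\|_{L^4}\le C\sqrt k,\qquad \|\langle\Gamma_{n-1}v,v\rangle-1\|_{L^2}\le Ck/\sqrt n\to0 .$$
By (2), we may replace $\sqrt n\,U_nv$ by $Y_n=\sqrt{n-1}\,S_nv$. The $Y_n$ are centred and all have the same trace-class covariance $\Gamma_\varepsilon$, so they form a tight sequence.

Fix $u\in H$. Then $\langle Y_n,u\rangle$ is the sum of the martingale differences
$$\zeta_{nt}=(n-1)^{-1/2}\langle X_t,v\rangle\langle\varepsilon_{t+1},u\rangle,\qquad 1\le t<n.$$
Their conditional variances sum to $\langle\Gamma_{n-1}v,v\rangle\langle\Gamma_\varepsilon u,u\rangle$, which tends to $\langle\Gamma_\varepsilon u,u\rangle$ in probability. Also $\sum_t\mathbb E\zeta_{nt}^4\le C\|u\|^4k^2/n\to0$. The martingale CLT gives $\langle Y_n,u\rangle\Rightarrow\langle G,u\rangle$. With tightness, this proves $Y_n\Rightarrow G$. $\square$

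### 2.2 The three terms of (1)

**The first term tends to zero.** Let $W=\sqrt{n/k}\,U_nQ$. Since $Q$ is self-adjoint,
$$W\Gamma^{1/2}=\sqrt{n/k}\,\sum_j(\Gamma^{1/2}Qe_j)\otimes(U_ne_j).$$
Apply the triangle inequality and Lemma 4, and then Cauchy–Schwarz with Lemma 3 and (3):
$$\mathbb E\big[\mathbf 1_{\Omega_n}\|W\Gamma^{1/2}\|_{\rm HS}\big]\le C\sqrt{\frac nk}\,\sum_j\frac{\sqrt{\lambda_jR/n}}{|\lambda_j-\tau|}\sqrt{\frac{\lambda_j}n}=C\sqrt{\frac{R^3}{nk}}\to0 .$$
Thus $\|W\Gamma^{1/2}\|_{\rm HS}\to0$ in probability.

Now $X_{n+1}=\Gamma^{1/2}BX_n+\varepsilon_{n+1}$, where $\varepsilon_{n+1}$ is independent of the sample and has covariance at most $\Gamma$. Hence
$$\mathbb E\big[\|WX_{n+1}\|^2\,\big|\,X_1,\dots,X_n\big]\le\big(\|BX_n\|^2+1\big)\,\|W\Gamma^{1/2}\|_{\rm HS}^2 .$$
The right side tends to zero in probability, because the law of $X_n$ is fixed. By the conditional Markov inequality, $WX_{n+1}\to0$ in probability.

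**The second term tends to zero.** We have $\Gamma^\dagger\rho X_n=\sum_{j\le k}\lambda_j^{-1/2}\langle BX_n,e_j\rangle e_j$. The numbers $c_j=\|\langle BX_0,e_j\rangle\|_{L^2}$ are square summable. By Lemma 3 and Cauchy–Schwarz, for every fixed $m$,
$$\mathbb E\big\|\sqrt{n/k}\,U_n\Gamma^\dagger\rho X_n\big\|\le\frac C{\sqrt k}\sum_{j\le k}c_j\le\frac C{\sqrt k}\sum_{j\le m}c_j+C\Big(\sum_{j>m}c_j^2\Big)^{1/2}.$$
Let $n\to\infty$ and then $m\to\infty$.

**The third term gives the limit.** Write
$$k^{-1/2}\Gamma^\dagger\varepsilon_{n+1}=sv,\qquad s=k^{-1/2}\|(\Gamma^\dagger)^{1/2}\varepsilon_{n+1}\|,\qquad v\in\mathcal S_k,$$
taking $v=\lambda_1^{-1/2}e_1$ if $s=0$. The third term is then $s\sqrt n\,U_nv$. The pair $(s,v)$ is independent of $U_n$, and $\mathbb Es^2=\operatorname{tr}(\Gamma^\dagger\Gamma_\varepsilon)/k\le1$.

If $\phi$ is a test function for $d$, so is $x\mapsto\phi(sx)/(1+s)$. Conditioning on $\varepsilon_{n+1}$ and applying Lemma 5 therefore gives
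$$d(s\sqrt n\,U_nv,\,sG)\le\beta_n\,\mathbb E(1+s)\le2\beta_n\to0 .$$
The variable $s'=k^{-1/2}\|(\Gamma^\dagger)^{1/2}X_{n+1}\|$ has the law of $V_k$, and $|s-s'|\le k^{-1/2}\|BX_n\|$. So $d(sG,V_kG)\le Ck^{-1/2}$. Combining the three terms proves $d(T_n,V_kG)\to0$.

**The criterion.** If $V_{k_n}\to1$ in probability, it follows that $T_n\Rightarrow G$. Conversely, suppose $T_n\Rightarrow G$. Since $\mathbb EV_k^2=1$, the sequence $V_{k_n}$ is tight. For any subsequential limit $V$, taken independent of $G$, the product $VG$ has the law of $G$. Characteristic functions in a direction of unit variance give $\mathbb Ee^{-t^2V^2/2}=e^{-t^2/2}$ for all real $t$. By uniqueness of Laplace transforms, $V=1$. $\blacksquare$

## 3. Proof of Corollary 2

**(a)** For $j\le k$ we have $\lambda_j-\tau\ge(\lambda_j-\lambda_{k+1})/2$. For $j>k$ we have $\tau-\lambda_j\ge(\lambda_k-\lambda_j)/2$. Applying (L) at $k+1$ and at $k$ gives $R_k=O(k\log k)$. Hence $R_k^3/k=O(k^2\log^3k)=o(n)$.

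**(b)** We show that convexity implies
$$R_k\le C(k+r_k)\log(k+r_k).\tag{5}$$
Put $\delta_j=\lambda_j-\lambda_{j+1}$. Convexity gives $\lambda_{j+h}\ge(\lambda_j-h\delta_j)_+$. Summing over $h\ge0$ shows that $\delta_j>0$ and $\sum_{l\ge j}\lambda_l\ge\lambda_j^2/(2\delta_j)$.

Consider the indices $j$ with $\lambda_j\ge\lambda_k/4$. There are at most $k+4r_k$ of them. Each satisfies $\delta_j\ge\lambda_k/(32r_k)$: for $j\ge k$ by the preceding inequality, and for $j<k$ because $\delta_j\ge\delta_k$. Summing gaps gives $|\lambda_j-\tau|\ge|j-k-\frac12|\,\lambda_k/(32r_k)$, so
$$\frac{\lambda_j}{|\lambda_j-\tau|}\le1+\frac{\tau}{|\lambda_j-\tau|}\le1+\frac{32r_k}{|j-k-\frac12|}.$$
All other indices satisfy $\tau-\lambda_j\ge\lambda_k/4$, and together they contribute at most $4r_k$ to $R_k$. This proves (5). If convexity holds only for large $j$, the finitely many initial terms add $O(1)$.

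Under (b), inequality (5) gives $R_k^3/k=O(k^4\log^3k)=o(n)$. $\blacksquare$

For polynomial and exponential spectra, $r_k=O(k)$. So (5) gives the wider range $k^2\log^3k=o(n)$ for these spectra.

## 4. Both corrections are needed

This section is not used in the proofs above. Both examples have $\rho=0$ and satisfy (A0)–(A3).

**Proposition 6.** *There is a process satisfying (A0)–(A3), with $\lambda_j=j^{-2}$, for which $T_n\not\Rightarrow G$ whatever the sequence $k_n$.*

*Proof.* Let $X_t=\sqrt2\,\theta_t\sum_jj^{-1}g_{tj}e_j$, where the $g_{tj}$ are standard normal, the $\theta_t$ are uniform on $\{0,1\}$, and all are independent. Then $\lambda_j=j^{-2}$ and $\mathbb E\xi_{0j}^4=6$. But $\mathbb P(T_n=0)\ge\mathbb P(X_{n+1}=0)=1/2$, whereas $\mathbb P(G=0)=0$. Since $\{0\}$ is closed, the portmanteau theorem rules out $T_n\Rightarrow G$. $\square$

The corresponding gap in [M] is in the proof of Proposition 5.2. That proof checks only that the *expected* sum of squares converges.

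**Proposition 7.** *For every sequence $k_n\to\infty$ with $k_n\le n$, there is a process satisfying (A0)–(A3), with independent scores and $V_k\equiv1$, such that $T_n\to0$ in probability along a subsequence.*

*Proof.* **The spectrum.** For $N\ge2$, let $p_N(j)=\gamma_N(1/j-1/N)_+$, with $\gamma_N$ chosen so that $\sum_jp_N(j)=1$. Then $\gamma_N\downarrow0$.

Start with $N_1=2$. Given $N_l$, choose $n_l$ larger than its predecessors with $k_{n_l}\ge lN_l^2$. Then choose $N_{l+1}>N_l$ with $\gamma_{N_{l+1}}\le1/(2ln_l^2)$. The sequence
$$\lambda_j=\sum_{l\ge1}2^{-l}p_{N_l}(j)$$
is positive, decreasing and convex, and has sum one. Let $X_t=\sum_j\sqrt{\lambda_j}\,\xi_{tj}e_j$, where the $\xi_{tj}$ are independent uniform signs. Then $\|X_t\|=1$ and $V_k=1$.

Fix $l$, and write $m=N_l$, $n=n_l$, $\gamma=\gamma_{N_{l+1}}$ and $b=\sum_{j>m}\lambda_j$. We have $\lambda_{m+1}\le2^{-l}\gamma$ and $b\ge2^{-l}(1-m\gamma)\ge2^{-l-1}$. Therefore
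$$n^2\lambda_{m+1}/b\le1/l,\qquad m^2/n\le m^2/k\le1/l.\tag{6}$$

**A trace bound.** Define $J:H\to\mathbb R^n$ by $Jx=(\langle X_t,x\rangle)_{t=1}^n$. Let $Z$ be the matrix with columns $Je_1,\dots,Je_m$, and let $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_m)$. The Gram matrix of the sample is
$$K=JJ^*=ZZ^\top+bI+F,$$
where $F$ has zero diagonal and $\mathbb EF_{st}^2\le b\lambda_{m+1}$. The entries of $n^{-1}\Lambda^{-1/2}Z^\top Z\Lambda^{-1/2}-I$ have second moments at most $1/n$. By (6) and Markov's inequality for the squared Hilbert–Schmidt norms, the event
$$\mathcal A=\{\|F\|\le b/2,\ \ Z^\top Z\ge n\Lambda/2\}$$
has probability at least $1-8/l$.

On $\mathcal A$ we have $K\ge bI/2$ and $K^{-1}=(I-K^{-1}F)(ZZ^\top+bI)^{-1}$, with $\|I-K^{-1}F\|\le2$. Hence
$$Z^\top K^{-2}Z\le4Z^\top(ZZ^\top+bI)^{-2}Z\le4(Z^\top Z)^{-1}\le\frac8n\Lambda^{-1}.$$
The operator $\Gamma_n^\dagger$ is at most the Moore–Penrose inverse of $\Gamma_n=J^*J/n$. That inverse is $nJ^*K^{-2}J$, and its trace is $n\operatorname{tr}K^{-1}\le2n^2/b$. Treating $j\le m$ and $j>m$ separately, we obtain on $\mathcal A$
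$$\operatorname{tr}(\Gamma\Gamma_n^\dagger)=\sum_j\lambda_j\langle\Gamma_n^\dagger e_j,e_j\rangle\le8m+2n^2\lambda_{m+1}/b\le8m+2 .$$

**Conclusion.** Since $\rho=0$,
$$T_n=\frac{\sqrt{n/k}}{n-1}\sum_{t=1}^{n-1}\langle X_t,\Gamma_n^\dagger X_{n+1}\rangle X_{t+1}.$$
For $s<n$, replacing $X_s$ by $-X_s$ preserves the joint law, $\Gamma_n$ and $\mathcal A$. It changes the sign of the $s$-th summand and leaves all later summands unchanged. The summands multiplied by $\mathbf 1_{\mathcal A}$ are therefore orthogonal in $L^2$.

Using $\|X_t\|=1$ and $\sum_{t=1}^n\langle X_t,\Gamma_n^\dagger x\rangle^2=n\langle\Gamma_n^\dagger x,x\rangle$, we get
$$\mathbb E\big[\mathbf 1_{\mathcal A}\|T_n\|^2\big]\le\frac{n^2}{k(n-1)^2}\,\mathbb E\big[\mathbf 1_{\mathcal A}\operatorname{tr}(\Gamma\Gamma_n^\dagger)\big]\le\frac{4(8m+2)}k\le\frac{40}l .$$
Thus $T_{n_l}\to0$ in probability. $\square$

## 5. No nondegenerate limit in operator norm

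The same lemmas give Theorem 3.1 of [M].

**Corollary 8.** *Assume the hypotheses of Theorem 1. If $\alpha_n>0$ and $\alpha_n(\hat\rho_n-\rho)$ converges in law in the space of compact operators with the operator norm, then the limit is zero.*

*Proof.* Fix $j$. For $k\ge j$,
$$(\hat\rho_n-\rho)e_j=\lambda_j^{-1}U_ne_j+U_nQe_j-\rho(I-\hat\Pi)e_j .$$
By Lemmas 3 and 4 and (3),
$$\|U_nQe_j\|\le\|U_n(\Gamma+\tau)^{-1/2}\|_{\rm HS}\,\|(\Gamma+\tau)^{1/2}Qe_j\|=O_P(R/n)=o_P(n^{-1/2}).$$
On $\Omega_n$ we have $\hat\lambda_{k+1}<\tau$, so
$$\|(I-\hat\Pi)e_j\|\le\frac{\|(\Gamma_n-\lambda_j)e_j\|}{\lambda_j-\tau}=O_P(n^{-1/2}).$$
This holds for every fixed $j$. The operator $\rho=\Gamma^{1/2}B$ is compact, so it is the norm limit of $\sum_{i\le m}e_i\otimes\rho e_i$. It follows that $\|\rho(I-\hat\Pi)\|\to0$ in probability. Since $I-\hat\Pi$ is idempotent, $\rho(I-\hat\Pi)e_j=o_P(n^{-1/2})$. Lemma 5 now gives
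$$\sqrt n\,(\hat\rho_n-\rho)e_j\Rightarrow\lambda_j^{-1/2}G\qquad\text{for every }j.\tag{7}$$

Since $\lambda_j\to0$, (7) implies $\sqrt n\,\|\hat\rho_n-\rho\|\to\infty$ in probability. Convergence in law of $\alpha_n(\hat\rho_n-\rho)$ therefore forces $\alpha_n=o(\sqrt n)$. By (7) again, the limit vanishes almost surely on every $e_j$. $\blacksquare$
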